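\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Large induced subgraphs with degrees prescribed modulo $q$\\ via twins and low-rank matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of Gallai and of Ferber and Krivelevich, a graph without
isolated vertices has induced subgraphs of linear order with all degrees
even and with all degrees odd. An old problem asks for the same
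conclusions for the residues $0$ and $1$ modulo any integer $q$. We prove
both, for every $q$, for all graphs of linear neighborhood complexity.
This covers every class of bounded twin-width or bounded merge-width. For
$q=3$, we prove both for the wider family of graphs whose adjacency
matrices split into a low-rank part and a sparse part, including line
graphs of hypergraphs of bounded rank. The problem for arbitrary graphs
remains open.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. For integers $q\ge2$ and $r$, let
\[
 f(G,r,q):=\max\bigl\{|S|: S\subseteq V(G)\text{ and all degrees of }G[S]
 \text{ are }r\text{ modulo }q\bigr\}.
\]
The study of this parameter starts from the following result; see
Lov\'asz~\cite[Problem~5.17]{Lov}.

\begin{theorem}[Gallai's Theorem]\label{thm:gallai}
The vertices of any graph can be split into two sets that both induce
subgraphs with all degrees even.
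\end{theorem}

Thus $f(G,0,2)\ge n/2$ for every $n$-vertex graph $G$. The odd case is
harder, and isolated vertices must be excluded. After work of
Caro~\cite{Car} and Scott~\cite{Sco92}, Ferber and Krivelevich~\cite{FK}
obtained a linear bound, and Zeng~\cite{Zen} recently showed that
$f(G,1,2)\ge n/5$. The main qualitative question left in the area is
whether the modulus $2$ matters; see~\cite{Car,Sco01,FK,FHK}.

\begin{conjecture}\label{conj}
For every $q\ge2$ there is $c>0$ such that every $n$-vertex graph $G$
satisfies $f(G,0,q)\ge cn$, and also $f(G,1,q)\ge cn$ if $G$ has no
isolated vertices.
\end{conjecture}

For $q\ge3$, linear bounds are known for trees~\cite{BRSWW}, for bipartite
graphs~\cite{Sco01,Hun,Oh}, and for the random graph
$G(n,1/2)$~\cite{FHK}. The proofs in the first two cases start from an
independent set of linear size. For $q=2$, Theorem~\ref{thm:gallai} serves
as a substitute for such a set, but no such tool is available for larger
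moduli.

We do not prove Conjecture~\ref{conj} in full. We establish it for several
broad families of graphs which need not have independent sets or cliques
of linear size. Two vertices $u,v$ are \emph{twins} if
$N_G(u)\setminus\{v\}=N_G(v)\setminus\{u\}$. This is an equivalence
relation, and each \emph{twin class} is a clique or an independent set.
Our first result treats blow-ups of arbitrary graphs, and it allows every
residue.

\begin{theorem}\label{thm:twins}
Let $G$ be an $n$-vertex graph in which every twin class has at least $q$
vertices. If $r\equiv0\pmod q$ or $G$ has no isolated vertices, then
\[
 f(G,r,q)\ge \frac{n}{3q\cdot 8^q}.
\]
\end{theorem}

The \emph{neighborhood complexity} $\pi_G(s)$ is the maximum, over all
$X\subseteq V(G)$ with $|X|\le s$, of the number of distinct sets
$N_G(v)\cap X$ with $v\in V(G)$. If this function grows slowly, then $G$
contains a large induced blow-up. This leads to our first main theorem.

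\begin{theorem}\label{thm:complexity}
For all $q\ge2$ and $K,d\ge1$ there is $c>0$ with the following property.
If $G$ is an $n$-vertex graph with $\pi_G(s)\le Ks^d$ for all $s\ge1$, then
$f(G,0,q)\ge cn^{1/d}$. If, moreover, $G$ has no isolated vertices, then
$f(G,1,q)\ge cn^{1/d^2}$.
\end{theorem}

The hypothesis holds with $d=1$ in every class of bounded
twin-width~\cite{BFLP} and in every class of bounded
merge-width~\cite{BG}. It also holds with $d=1$ in every hereditary class
that is \emph{small}, meaning that it has at most $n!\,2^{O(n)}$ labeled
$n$-vertex members~\cite{SZZ}. In a monadically dependent class it holds
for each $d>1$~\cite{DMMPT}. Hence we have the following.

\begin{corollary}\label{cor:classes}
For every $q$, Conjecture~\ref{conj} holds in each class of bounded
twin-width, each class of bounded merge-width, and each small hereditary
class, with $c$ depending on the class. In each monadically dependent
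class, both assertions hold with $n^{1-o(1)}$ in place of $cn$.
\end{corollary}

Our second main theorem does not require any two vertices to have similar
neighborhoods. The \emph{rank} of a matrix $L$ over $\Z_q$ is the least $s$
such that $L=PQ$, where $P$ has $s$ columns. In the spirit of Valiant's
matrix rigidity~\cite{Val}, call $G$ \emph{$(K,q)$-nonrigid} if, for every
$U\subseteq V(G)$ and every integer $1\le m\le|U|$, the adjacency matrix of
$G[U]$ is a sum $L+E$ of symmetric matrices over $\Z_q$ such that
$\rank L\le m$ and $E$ has at most $K|U|^2/m$ nonzero entries. Examples
include edge-disjoint unions of boundedly many graphs of linear
neighborhood complexity, line graphs of hypergraphs of bounded rank, and
interval graphs; see Proposition~\ref{prop:examples}.

\begin{theorem}\label{thm:nonrigid}
For all $q\ge2$ and $K\ge1$ there is $c>0$ such that every $n$-vertex
$(K,q)$-nonrigid graph $G$ has the following properties.
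\begin{itemize}
\item[\rm(i)] Some induced subgraph on at least $cn$ vertices has all its
degrees congruent to each other modulo $q$.
\item[\rm(ii)] If $q=3$, then $f(G,0,3)\ge cn$, and also $f(G,1,3)\ge cn$
when $G$ has no isolated vertices.
\end{itemize}
\end{theorem}

\noindent\textbf{Notation.}
For a vertex $v$ and a vertex set $X$ of $G$, we write $d_G(v,X)$ for the
number of neighbors of $v$ in $X$, and $N_G[X]$ for $X$ together with all
its neighbors. The number of edges and the independence number are $e(G)$
and $\alpha(G)$. A \emph{random subset} of a finite set is chosen uniformly
among all its subsets. For a square matrix $B$, the principal submatrix on
$X$ is $B[X]$. All congruences are modulo $q$.

\section{Twins and arbitrary residues}\label{sec:twins}

This section is devoted to Theorem~\ref{thm:twins}. The first lemma is a
form of Olson's lower bound on the number of zero-sum
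subsequences~\cite{Ols}. We include its short proof.

\begin{lemma}\label{lem:zero}
If $\xi_1,\dots,\xi_k$ are independent $\Z_q$-valued random variables with
$\PP(\xi_i=0)\ge1/2$ for all $i$, then $\PP(\sum_i\xi_i=0)\ge2^{1-q}$. In
particular, a random subset $Z$ of a nonempty set satisfies
$\PP(|Z|\equiv1)\ge2^{-q}$.
\end{lemma}

\begin{proof}[{\bf Proof}]
We may write $\xi_i=\varepsilon_i a_i$, where all $2k$ variables on the
right are independent and each $\varepsilon_i$ is uniform on $\{0,1\}$.
Condition on $a_1,\dots,a_k$. Start with $\Sigma=\{0\}$ and examine the
indices in order. If $\Sigma+a_i\ne\Sigma$, then mark $i$ and replace
$\Sigma$ by $\Sigma+\{0,a_i\}$.

At most $q-1$ indices are marked, and the final $\Sigma$ is the set of
subset sums of the marked terms. Each unmarked term belongs to the subgroup
$\{a:\Sigma+a=\Sigma\}$, which is contained in $\Sigma$ because
$0\in\Sigma$. Thus, whatever the unmarked $\varepsilon_i$ are, some choice
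of the marked ones gives total sum zero. This proves the first assertion.
For the second, require a fixed element to lie in $Z$ and apply the first
assertion to the indicators of the other elements.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:twins}}]
Let $H$ be the graph whose vertices are the twin classes of $G$, two of
them being adjacent when they are completely joined in $G$. Let $w(v)$ be
the size of the class $v$. Put $\sigma(v)=1$ if this class is a clique, and
$\sigma(v)=0$ otherwise. Call $T\subseteq V(H)$ \emph{feasible} if there is
$x\in\Z_q^T$ such that
\begin{equation}\label{eq:feasible}
 \sigma(v)(x_v-1)+\sum_{u\in N_H(v)\cap T}x_u\equiv r
 \qquad\text{for all }v\in T.
\end{equation}
Given such $T$ and $x$, take from each class $v\in T$ a largest subset
whose size is congruent to $x_v$. This subset has at least
$w(v)-q+1\ge w(v)/q$ vertices. The left side of~\eqref{eq:feasible} is the
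degree, modulo $q$, of each of these vertices in the resulting induced
subgraph. Therefore
\begin{equation}\label{eq:weight}
 f(G,r,q)\ge w(T)/q\qquad\text{for every feasible }T.
\end{equation}

Let $V_1:=\sigma^{-1}(1)$ and $H':=H-V_1$. Choose cliques $K_1,K_2,\dots$
successively, where $K_i$ is a maximal clique with at least two vertices in
$H'-N_{H'}[K_1\cup\dots\cup K_{i-1}]$. Stop when the remaining graph has no
edges. Let $V_2:=N_{H'}[\bigcup_iK_i]$ and $V_3:=V(H')\setminus V_2$. There
are no edges between different $K_i$, and $V_3$ is independent.

One of $V_1,V_2,V_3$ has weight at least $n/3$. By~\eqref{eq:weight}, it is
enough to find, for each $j$, a random feasible set containing every given
vertex of $V_j$ with probability at least $8^{-q}$.

\smallskip
\noindent\emph{The set $V_1$.}
Let $Z$ be a random subset of a maximal independent set $I$ of $H[V_1]$,
and put
\[
 T:=Z\cup\{v\in V_1:d_H(v,Z)\equiv1\}.
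\]
Setting $x=r+1$ on $Z$ and $x=0$ on $T\setminus Z$
satisfies~\eqref{eq:feasible}. A vertex of $I$ lies in $T$ with probability
$1/2$. Every other vertex of $V_1$ has a neighbor in $I$, so it lies in $T$
with probability at least $2^{-q}$ by Lemma~\ref{lem:zero}.

\smallskip
\noindent\emph{The set $V_2$.}
Independently for each $i$, choose a random subset $Y_i$ of $K_i$ and toss
a fair coin. Put $Z_i:=Y_i$ if $|Y_i|\equiv2$ and the coin shows heads, and
put $Z_i:=\varnothing$ otherwise. Let
\[
 Z:=\bigcup_iZ_i\quad\text{and}\quad
 T:=\{v\in V(H'):d_H(v,Z)\equiv1\}.
\]
Each vertex of $Z_i$ has $|Z_i|-1\equiv1$ neighbors in $Z$, so
$Z\subseteq T$. Hence $x=r$ on $Z$ and $x=0$ on $T\setminus Z$
satisfies~\eqref{eq:feasible}.

Fix $v\in V_2$, and take the least $i$ with $v\in N_{H'}[K_i]$. Both
$K_i\cap N_H(v)$ and $K_i\setminus N_H(v)$ are nonempty. If $v\in K_i$,
this holds because $|K_i|\ge2$; if $v\notin K_i$, it follows from the
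maximality of $K_i$. With probability at least $2^{-2q-1}$, the set $Y_i$
meets each of these two sets in $1$ modulo $q$ vertices and the $i$th coin
shows heads. In that event $d_H(v,Z_i)\equiv1$. Independently,
$\sum_{j\ne i}d_H(v,Z_j)\equiv0$ with probability at least $2^{1-q}$, by
Lemma~\ref{lem:zero}. Thus $\PP(v\in T)\ge8^{-q}$.

\smallskip
\noindent\emph{The set $V_3$.}
If $r\equiv0$, then $V_3$ itself is feasible, with $x=0$. Otherwise $G$ has
no isolated vertices, so we may choose a minimal set
$W\subseteq V(H)\setminus V_3$ containing a neighbor of every vertex of
$V_3$. By minimality, for each $z\in W$ there is $p(z)\in V_3$ whose only
neighbor in $W$ is $z$. Let $Z$ be a random subset of $W$, and put
\[
 T:=Z\cup\{v\in V_3:d_H(v,Z)\equiv1\}.
\]
Set $x=r$ on $Z$. Then~\eqref{eq:feasible} holds on $T\cap V_3$, whatever
the other values of $x$ are. For $z\in Z$, the vertex $p(z)$ belongs to $T$
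and has no neighbor in $T$ except $z$. We therefore choose $x_{p(z)}$ to
satisfy~\eqref{eq:feasible} at $z$, with all remaining values set to zero.
By Lemma~\ref{lem:zero}, each vertex of $V_3$ lies in $T$ with probability
at least $2^{-q}$.
\end{proof}

\section{Large blow-ups from neighborhood complexity}\label{sec:complexity}

An independent set settles the residue $0$ at once, but it is less useful
for the residue $1$, since the vertices that dominate it may be adjacent to
each other. We deal with this by adapting the private neighbor argument
used for bipartite graphs by Scott~\cite{Sco01} and Hunter~\cite{Hun};
compare also~\cite{Zen}.

\begin{lemma}\label{lem:independent}
Let $I$ be an independent set in a graph $G$ without isolated vertices.
Then either $f(G,1,q)\ge2^{-q-1}|I|$, or there is $W\subseteq V(G)$ with
$|W|\ge|I|/(2q)$ and $f(G,1,q)\ge2f(G[W],0,q)$.
\end{lemma}

\begin{proof}[{\bf Proof}]
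Put $I_1:=I$ and $W_0:=V(G)\setminus I$. For $j=1,\dots,q-1$, choose a
minimal $W_j\subseteq W_{j-1}$ containing a neighbor of every vertex of
$I_j$. For each $z\in W_j$, choose $p_j(z)\in I_j$ whose only neighbor in
$W_j$ is $z$. Remove these $|W_j|$ vertices from $I_j$ to obtain $I_{j+1}$.

Suppose that $|W_1|\ge|I|/(2q)$. If $S\subseteq W_1$ induces a subgraph
with all degrees $0$ modulo $q$, then $S\cup p_1(S)$ induces one with all
degrees $1$ modulo $q$. So $W=W_1$ gives the second outcome.

Otherwise $|I_q|\ge|I|/2$, and each vertex of $I_q$ has a neighbor in
$W_{q-1}$. By Lemma~\ref{lem:zero}, there is $Z\subseteq W_{q-1}$ for which
$R:=\{v\in I_q:d_G(v,Z)\equiv1\}$ has at least $2^{-q-1}|I|$ elements.
Start with $Z\cup R$ and, for every $z\in Z$, add as many of
$p_1(z),\dots,p_{q-1}(z)$ as are needed to make the degree of $z$
congruent to $1$. Each added vertex has degree one, and the degrees on $R$
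do not change. This gives the first outcome.
\end{proof}

We also need the packing lemma of Haussler~\cite{Hau}, in its usual form
for shatter functions. Using it to group vertices with similar
neighborhoods is standard; see, for instance, Fox, Pach and
Suk~\cite{FPS}.

\begin{theorem}[Haussler's Packing Lemma]\label{thm:packing}
For all $K,d\ge1$ there is $C\ge1$ such that the following holds. Let $G$
be an $n$-vertex graph with $\pi_G(s)\le Ks^d$ for all $s\ge1$, and let
$1\le\lambda\le n$. If $P\subseteq V(G)$ and
$|N_G(u)\triangle N_G(v)|>\lambda$ for all distinct $u,v\in P$, then
$|P|\le C(n/\lambda)^d$.
\end{theorem}

Take a maximal such set $P$ and assign every vertex to a nearest member of
$P$. This partitions $V(G)$ into at most $C(n/\lambda)^d$ \emph{clusters}
such that
\begin{equation}\label{eq:cluster}
 |N_G(u)\triangle N_G(v)|\le2\lambda
 \qquad\text{whenever $u$ and $v$ share a cluster.}
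\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:complexity}}]
All implicit constants depend only on $q,K,d$. A single vertex or a single
edge suffices when $n$ is bounded, so assume that $n$ is large. Put
$t:=4^q$ and $\lambda:=(2Ct)^{1/d}n^{1-1/d}$. We obtain at most $n/(2t)$
clusters satisfying~\eqref{eq:cluster}.

By Ramsey's theorem, all but fewer than $t$ vertices of each cluster can be
partitioned into $q$-sets, each a clique or an independent set. Let
$\mathcal Q$ be the family of all these sets. Together they cover at least
$n/2$ vertices.

Say that a vertex outside $Q\in\mathcal Q$ \emph{splits} $Q$ if it has both
a neighbor and a non-neighbor in $Q$. By~\eqref{eq:cluster}, at most
$2q\lambda$ vertices split any given $Q$. Join two members of $\mathcal Q$
if one contains a vertex that splits the other. This auxiliary graph has
average degree at most $4q\lambda$, so by Tur\'an's theorem it has an
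independent set $\mathcal Q'$ with
$|\mathcal Q'|\ge|\mathcal Q|/(4q\lambda+1)$. Let $G'$ be the subgraph of
$G$ induced by the union of $\mathcal Q'$. Each member of $\mathcal Q'$
consists of twins of $G'$, and
\[
 |V(G')|\ge\frac{n}{8q\lambda+2}=\Omega(n^{1/d}).
\]
Theorem~\ref{thm:twins} now gives $f(G,0,q)=\Omega(n^{1/d})$.

Suppose that $G$ has no isolated vertices, and let $I$ be the set of
isolated vertices of $G'$. Note that $I$ is a union of members of
$\mathcal Q'$. If $|I|\le|V(G')|/2$, then Theorem~\ref{thm:twins} applied
to $G'-I$ gives $f(G,1,q)=\Omega(n^{1/d})$.

Otherwise apply Lemma~\ref{lem:independent} to $I$. Its first outcome gives
the same bound. In its second outcome, $G[W]$ inherits the bound on
neighborhood complexity, so the part already proved yields
\[
 f(G,1,q)\ge2f(G[W],0,q)=\Omega(|W|^{1/d})=\Omega(n^{1/d^2}).\qedhere
\]
\end{proof}

\section{Low-rank submatrices from nonrigidity}\label{sec:nonrigid}

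We first verify the examples mentioned in the introduction.

\begin{proposition}\label{prop:examples}
For every integer $k\ge1$ there is $K$ such that the following graphs are
$(K,q)$-nonrigid for all $q$:
\begin{itemize}
\item[\rm(a)] edge-disjoint unions of at most $k$ graphs $G_i$ with
$\pi_{G_i}(s)\le ks$ for all $s\ge1$;
\item[\rm(b)] intersection graphs of families of nonempty sets of size at
most $k$;
\item[\rm(c)] interval graphs.
\end{itemize}
\end{proposition}

\begin{proof}[{\bf Proof}]
Each family is hereditary, so it suffices to decompose the full $n\times n$
adjacency matrix $A$. We may assume that $m$ is large in terms of $k$,
since otherwise $L=0$ works.

(a) By adding decompositions of rank at most $\lfloor m/k\rfloor$, we
reduce to a single graph. Take at most $m$ clusters
satisfying~\eqref{eq:cluster} with $\lambda=O(n/m)$. For each ordered pair
$(P,Q)$ of clusters, possibly equal, let $L$ take the majority value of $A$
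on $P\times Q$, with ties resolved as $0$. Then $L$ is symmetric and has
rank at most $m$. If $u,u'\in P$ and $v,v'\in Q$ are uniform and
independent, the fraction of wrong entries on $P\times Q$ is at most
\[
 \PP(A_{uv}\ne A_{u'v'})\le\PP(A_{uv}\ne A_{u'v})+\PP(A_{u'v}\ne A_{u'v'}).
\]
Multiplying by $|P||Q|$ and summing, we find at most $4\lambda n$ wrong
entries.

(b) For each nonempty set $X$, let $a_X$ be the indicator vector of the
members of the family that contain $X$, and let $n_X$ be their number. By
inclusion--exclusion, $A$ agrees off the diagonal with
$\sum_X(-1)^{|X|+1}a_Xa_X^{\mathsf T}$. Since $\sum_Xn_X\le2^kn$, at most
$m$ sets have $n_X>2^kn/m$. Put their terms into $L$. The other terms and
the diagonal account for at most $4^kn^2/m+n$ entries.

(c) Take a representation with distinct endpoints. Let $D_{uv}=1$ if the
interval $u$ ends before the interval $v$ begins, and $D_{uv}=0$ otherwise.
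Off the diagonal, $A=J-D-D^{\mathsf T}$, where $J$ is the all-ones matrix.
Divide the $2n$ endpoints into $\lfloor m/3\rfloor$ consecutive blocks of
nearly equal size. Comparing blocks instead of endpoints turns $D$ into a
matrix $D'$ of rank at most $m/3$ and changes $O(n^2/m)$ entries. Take
$L=J-D'-(D')^{\mathsf T}$.
\end{proof}

Suppose that $A=L+E$ as in the definition of nonrigidity. Tur\'an's theorem
gives about $m/K$ vertices on which $E$ vanishes off the diagonal. This is
too few to be useful, since $L$ may have full rank on them. The next lemma
is the key to Theorem~\ref{thm:nonrigid}: at the price of doubling the
rank, we can keep any fixed multiple of $m$ vertices.

\begin{lemma}\label{lem:lowrank}
For all $q\ge2$ and $K,M\ge1$ there is $C$ such that the following holds
for integers $m\ge C$ and $n\ge Cm$. Let $A=L+E$, where $L$ and $E$ are
symmetric $n\times n$ matrices over $\Z_q$, $\rank L\le m$, and $E$ has at
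most $Kn^2/m$ nonzero entries. Then there are a set $R$ of at least $Mm$
indices and a symmetric matrix $B$ on $R$ of rank at most $2m$ that agrees
with $A[R]$ off the diagonal.
\end{lemma}

Its proof moves the dense spots of $E$ into $L$, a fixed proportion at a
time. These spots are supplied by the following theorem.

\begin{theorem}[Alon, Krivelevich and Sudakov~\cite{AKS}]\label{thm:aks}
There is an absolute constant $C_*\ge1$ such that, whenever
$2\le g\le\Delta^2$, a graph of maximum degree at most $\Delta$ in which
every neighborhood spans at most $\Delta^2/g$ edges has chromatic number at
most $C_*\Delta/\ln g$.
\end{theorem}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:lowrank}}]
For a symmetric matrix $F$ on $N$ indices, let $H_F$ be the graph formed by
its nonzero off-diagonal entries, and put $\rho(F):=m\,e(H_F)/N^2$. Thus
$\rho(E)\le K$. Define
\[
 g:=e^{16C_*KM},\qquad
 \delta:=\min\Bigl\{\frac1{4g},\frac1{32K}\Bigr\},\qquad
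 h:=\Bigl\lceil\frac K\delta\Bigr\rceil+1.
\]
We may assume that $m\ge h$. Put $b:=\lfloor m/h\rfloor$, so that
$m/(2h)\le b\le m/(32K)$.

\medskip
\noindent\textbf{Claim.}
\emph{For every integer $t\ge2$ there is $C(t)$, independent of $m$, with
the following property. Let $F$ be a symmetric matrix on $N\ge C(t)m$
indices, with $\rho(F)\le K$ and $\alpha(H_F)<Mm$. Then there are a set $U$
of $tb$ indices and a symmetric matrix $D$ on $U$ of rank at most $b$ such
that $\rho(F[U]-D)\le\rho(F)-\delta$.}

\medskip
To prove the claim, let $\Delta:=4KN/m$. We have $\Delta^2\ge g$ if $C(t)$
is large. At least $N/2$ vertices of $H_F$ have degree at most $\Delta$.
Among any set of at least $N/4$ of these vertices, some neighborhood in the
induced subgraph spans more than $\Delta^2/g$ edges. Indeed, otherwise
Theorem~\ref{thm:aks} would give an independent set of size at least
\[
 \frac N4\cdot\frac{\ln g}{C_*\Delta}=Mm.
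\]
Removing such neighborhoods one by one, we find at least
$N/(4\Delta)=m/(16K)$ disjoint sets, each spanning more than $\Delta^2/g$
edges.

Order all $N$ vertices so that each of these sets is consecutive, and cut
the order into $b$ intervals whose sizes differ by at most one. At most $b$
of the sets are cut, so at least $m/(32K)$ remain intact. The number of
edges lying inside the intervals is therefore at least
\[
 \frac{m}{32K}\cdot\frac{\Delta^2}{g}=\frac{KN^2}{2gm}
 \ge\frac{2\delta N^2}{m}.
\]
Hence at most $(\rho(F)-2\delta)N^2/m$ edges join different intervals.

Regard the off-diagonal entries of $F$ as a $q$-coloring of pairs. By
Ramsey's theorem, there is $t'=t'(q,t)$ such that all but at most $t'$
vertices of each interval can be partitioned into monochromatic $t$-sets.
Choose one of these sets from each interval, uniformly and independently,
and let $U$ be their union. If $C(t)$ is large, each vertex is chosen with
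probability at most
\[
 \frac{t}{N/b-1-t'}\le\Bigl(1+\frac\delta K\Bigr)^{1/2}\frac{tb}{N}.
\]
Thus, for some choice of $U$, the number of edges of $H_F[U]$ joining
different intervals is at most
\[
 \Bigl(1+\frac\delta K\Bigr)(\rho(F)-2\delta)\frac{|U|^2}{m}
 \le(\rho(F)-\delta)\frac{|U|^2}{m}.
\]
Let $D$ be block diagonal, with one constant block for each chosen $t$-set,
the constant being the color of that set. Then $\rank D\le b$, and the only
edges of $H_{F[U]-D}$ are those just counted. This proves the claim.

\medskip
Put $C_h:=1$. For $i=h-1,\dots,0$, choose an integer $t_i\ge2hC_{i+1}$ and
put $C_i:=\max\{1,C(t_i)\}$. Take $C:=\max\{C_0,h\}$ and $F_0:=E$. As long
as $\alpha(H_{F_i})<Mm$, apply the claim to $F_i$ with $t=t_i$, and call
the resulting matrix $F_{i+1}$. It has $t_ib\ge C_{i+1}m$ indices, so the
size condition for the next step is met.

The claim cannot be applied $h$ times, since $K-h\delta<0$. Consequently,
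for some $i<h$, the graph $H_{F_i}$ has an independent set $R$ with
$|R|\ge Mm$. Let $B$ be the sum of the restrictions to $R$ of $L$ and of
the $i$ matrices subtracted so far. Then $A[R]-B=F_i[R]$ is diagonal, and
$\rank B\le m+hb\le2m$.
\end{proof}

To pass from low rank to degrees, we use two additive results. The first is
a special case of a bound of van Emde Boas and Kruyswijk;
see~\cite[Theorem~1.1]{AGP}. The second is the case $p=3$ of the additive
basis conjecture of Jaeger, Linial, Payan and Tarsi~\cite{JLPT}.

\begin{theorem}[van Emde Boas and Kruyswijk]\label{thm:davenport}
For $s\ge1$, every sequence of at least $q^2s$ elements of $\Z_q^s$ has a
nonempty subsequence with sum zero.
\end{theorem}

\begin{theorem}[Yu~\cite{Yu}]\label{thm:yu}
Let $Y$ be the multiset union of four bases of a finite-dimensional vector
space over $\Z_3$. Then every vector of the space is the sum of a
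submultiset of $Y$.
\end{theorem}

In part (ii) below, we choose a vector of the row space that agrees with a
target in as many coordinates as possible. A similar extremal choice is
made over $\Z_2$, for bipartite graphs, in~\cite{GGHSZZ}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:nonrigid}}]
Put $M:=q(2q^2+1)$, let $C$ be given by Lemma~\ref{lem:lowrank}, and let
$m:=\lfloor n/C\rfloor$. We may assume that $m\ge C$, since otherwise $n$
is bounded and a vertex or an edge suffices. Apply the lemma to the
adjacency matrix of $G$ to obtain $R$ and $B$. For $v\in S\subseteq R$, we
have
\begin{equation}\label{eq:degree}
 d_G(v,S)\equiv(B\one_S)_v-B_{vv}.
\end{equation}

(i) Choose $R'\subseteq R$ with $|R'|\ge(2q^2+1)m$ on which the diagonal of
$B$ is constant. Write $B=PQ$, where $Q$ has $2m$ rows. Let
$S\subseteq R'$ be maximal subject to $Q\one_S=0$. By
Theorem~\ref{thm:davenport}, $|R'\setminus S|<2q^2m$, and so $|S|\ge m$.
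By~\eqref{eq:degree}, all degrees of $G[S]$ are congruent.

(ii) Now $q=3$ and $M=57$. Fix $r\in\{0,1\}$. For a subspace $X$ of a
coordinate space, let $\supp X$ be the set of coordinates that are not
identically zero on $X$.

Start with $R'=R$. Whenever the row space of $B[R']$ has a subspace $X$
with $|\supp X|<12\dim X$, delete $\supp X$ from $R'$. This lowers the rank
by at least $\dim X$, so at most $24m$ indices are deleted in all. At the
end, $|R'|\ge33m$, and the row space $\mathcal W$ of $B':=B[R']$ satisfies
\begin{equation}\label{eq:support}
 |\supp X|\ge12\dim X\qquad\text{for every subspace }X\subseteq\mathcal W.
\end{equation}

Suppose first that $|\supp\mathcal W|\ge27m$. Choose $y\in\mathcal W$ to
maximize the size of
\[
 T:=\{v\in R':y_v=r+B_{vv}\}.
\]
Let $X$ be a subspace of $\mathcal W$, and add a uniformly random element
of $X$ to $y$. This fixes the coordinates outside $\supp X$ and makes each
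coordinate in $\supp X$ uniform on $\Z_3$. The choice of $y$
and~\eqref{eq:support} therefore give
\begin{equation}\label{eq:agreement}
 |T\cap\supp X|\ge\frac{|\supp X|}{3}\ge4\dim X.
\end{equation}
In particular, $|T|\ge9m$.

Consider a subspace of codimension $j$ in the column space of $B'$. The
linear functionals that vanish on it, evaluated on the columns, form a
$j$-dimensional subspace $X$ of $\mathcal W$. The columns lying outside the
given subspace are exactly those indexed by $\supp X$.
By~\eqref{eq:agreement}, at least $4j$ of them are indexed by $T$. This is
the condition in Edmonds' base packing theorem~\cite{Edm}: a multiset of
vectors contains $k$ disjoint bases of a space if and only if, for each
$j$, at least $kj$ of its members lie outside every subspace of codimension
$j$. Hence some $Y\subseteq T$ indexes four disjoint bases of the column
space, and $|Y|\le8m$.

As $B'$ is symmetric, $y$ belongs to its column space. By
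Theorem~\ref{thm:yu}, there is $Y'\subseteq Y$ such that
\[
 B'\one_{Y'}=y-B'\one_{T\setminus Y}.
\]
Put $S:=(T\setminus Y)\cup Y'$. Then $B'\one_S=y$, $S\subseteq T$, and
$|S|\ge m$. By~\eqref{eq:degree}, every degree of $G[S]$ is congruent to
$r$.

Suppose finally that $|\supp\mathcal W|<27m$. The rows of $B'$ indexed by
$I:=R'\setminus\supp\mathcal W$ are zero, so $I$ is an independent set of
$G$ with $|I|\ge6m$. This completes the proof for $r=0$. For $r=1$, apply
Lemma~\ref{lem:independent} to $I$. Every induced subgraph of $G$ is
$(K,3)$-nonrigid, so the case $r=0$ shows that both outcomes of that lemma
give $f(G,1,3)=\Omega(n)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The modulus $3$ is needed in Theorem~\ref{thm:nonrigid}(ii) only through
Theorem~\ref{thm:yu}. Suppose that, for a prime $p$, the same statement
holds with $k$ bases in place of four. Replacing $12$ by $pk$
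in~\eqref{eq:support} and enlarging $M$ then proves part (ii) for $q=p$.

Conjecture~\ref{conj} for arbitrary graphs remains open for every $q\ge3$.
By Theorem~\ref{thm:nonrigid}, a sequence of counterexamples for $q=3$
cannot be $(K,3)$-nonrigid for any fixed $K$. Random graphs are far from
nonrigid, and they satisfy the conjecture for a different
reason~\cite{FHK}. It would be interesting to know whether rigidity alone
can take the place of randomness in that argument.

\end{document}
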